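\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Km}{Km}
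\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spe}{sp}

\title[Torsion $0$-cycles over the maximal cyclotomic extension]{Infinite torsion for $0$-cycles on abelian and K3 surfaces over the maximal cyclotomic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ribet proved that an abelian variety over a number field has only finitely many torsion points over the maximal cyclotomic extension. R\"ossler and Szamuely conjectured the same finiteness for the torsion in all Chow groups of a smooth proper variety. We disprove this conjecture. We give an explicit abelian surface and an explicit K3 surface over $\Q$, and a product of two elliptic curves over $\Q(\sqrt3)$, whose Chow groups of $0$-cycles over $\Q^{\ab}$ have infinite torsion. For every odd $n\geq 3$ we also give a product of two curves over $\Q$ for which this group contains an infinite direct sum of copies of $\Z/n$. The cycles are detected at a prime of bad, potentially good reduction, using the fixed points of inertia on the special fiber.
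\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $K=k(\mu_\infty)$ be the field obtained by adjoining to $k$ all roots of unity. For an abelian variety $A$ over $k$, the group $A(K)$ can have infinite rank (cf.~\cite{FJ}). Nevertheless, a theorem of Ribet (\cite{Ribet}) asserts that its torsion subgroup is finite. Applied to Picard varieties, this says that $\CH^1(X_K)$ has finite torsion for every smooth proper variety $X$ over $k$.

This article concerns the corresponding problem for cycles of higher codimension. R\"ossler and Szamuely proposed the following generalization of Ribet's theorem.

\begin{conj}[{\cite[Section 1]{RS}}]\label{conj}
Let $X$ be a smooth proper geometrically connected variety over $k$. For every $i>0$, the torsion subgroup of $\CH^i(X_K)$ is finite.
\end{conj}

They gave two kinds of evidence. First, they proved a cohomological version: the absolute Galois group of $K$ has only finitely many fixed points on the groups $H^{2i-1}_{\text{\'et}}(X_{\overline k},\Q/\Z(j))$. Second, they showed that the torsion of $\CH^2(X_K)$ has finite exponent when $H^2(X,\cO_X)=0$, and that it is finite if, in addition, the groups $H^3_{\text{\'et}}(X_{\overline k},\Z_\ell)$ are torsion free.

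Over other fields, Chow groups with infinite torsion were found by Schoen (\cite{Schoen}) over algebraically closed fields, and by Rosenschon and Srinivas (\cite{RoS}) over $p$-adic fields. These examples have codimension at least three. Asakura and Saito (\cite{AS}) obtained infinite torsion for $0$-cycles on certain $p$-adic surfaces, which are generic and not defined over a number field. None of these constructions applies to the field $K$.

We show that Conjecture \ref{conj} is false in the first case beyond Ribet's theorem, that of $0$-cycles on a surface. It fails for abelian varieties, and it fails for simply connected varieties with torsion free cohomology. We write $(\Z/n)^{(\infty)}$ for the direct sum of countably infinitely many copies of $\Z/n$.

\begin{theo}[cf.~Theorem \ref{mainA}]\label{introA}
Let $A$ be the Jacobian of the genus $2$ curve
\[w^2=(1+6x^3)(1-2x^3)\]
over $\Q$, and let $X$ be either $A$ or its Kummer K3 surface. Then $\CH_0(X_{\Q^{\ab}})$ has a direct summand isomorphic to $(\Z/3)^{(\infty)}$. In particular, Conjecture \ref{conj} is false.
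\end{theo}

By the projective bundle formula, the varieties $X\times\PP^{i-2}$ are counterexamples in every codimension $i\geq 2$. Neither the prime $3$ nor the base field $\Q$ plays a special role, as our second theorem shows.

\begin{theo}[cf.~Theorem \ref{mainB}]\label{introB}
Let $n\geq 3$ be odd, and let $X=C_n\times D_n$, where $C_n$ and $D_n$ are the smooth projective curves over $\Q$ given by
\begin{equation}\label{curves}
C_n:\ 2x^n=\frac{y^2+y}{y^2+y+1},\qquad\qquad D_n:\ 2x^n=y^2+y.
\end{equation}
Suppose that $k$ has a place above $2$ whose ramification index is prime to $n$. Then $\CH_0(X_K)$ has a direct summand isomorphic to $(\Z/n)^{(\infty)}$.
\end{theo}

Thus the conjecture fails over every number field, and no bound on the exponent of the torsion holds for all surfaces over $\Q$, even modulo finite subgroups. Infinite $2$-torsion occurs on a product of elliptic curves.

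\begin{theo}[cf.~Theorem \ref{mainC}]\label{introC}
Let $X=E_1\times E_2$, where $E_1$ and $E_2$ are the elliptic curves over $\Q(\sqrt3)$ given by
\begin{equation}\label{elliptic}
E_1:\ \sqrt3\,y^2=(x+2)(x^2-2),\qquad\qquad E_2:\ y^2=x^3-3x.
\end{equation}
Then $\CH_0(X_{\Q^{\ab}})$ has a direct summand isomorphic to $(\Z/2)^{(\infty)}$.
\end{theo}

\subsection*{Detecting the cycles}
Our cycles are products of a fixed torsion class with a varying point, and they lie in the kernel of the Albanese map. Cycles of this shape were used by Gazaki (\cite{Gazaki}) on self-products of elliptic curves over number fields, where she proves their nontriviality at a finite place by means of the Galois symbol. As in the work of Frey and Jarden (\cite{FJ}), we obtain the varying points by specializing a coordinate to rational values.

The difficulty is to show that the cycles survive over $K$. This field has cohomological dimension one, so the Galois symbol vanishes. On a K3 surface over $K$, every $0$-cycle of degree zero has trivial \'etale cycle class modulo $n$.

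We use two other features of $K$. A rational prime has infinitely many places of $K$ above it, and it acquires only a bounded amount of tame ramification. Hence a surface that needs a tame extension to attain good reduction can keep its bad reduction at infinitely many places of $K$. At such a place a cyclic inertia group acts on the special fiber $Y$ of the smooth model, and rational points specialize to fixed points. We show in Theorem \ref{local} that, modulo $n$, every relation that rational equivalence imposes on these fixed points comes from an equivariant line bundle on $Y$. When the N\'eron--Severi group of $Y$ is small enough, this leaves a nonzero invariant on the Albanese kernel.

\begin{rem}
The principle that $0$-cycles over a strictly local field are governed by the special fiber of a model, modulo the algebraic curves in that fiber, is due to Saito and Sato (\cite{SS}). Esnault and Wittenberg (\cite{EW}) used it to study the cycle class map, and showed that this map need not be injective over such fields. Theorem \ref{local} is an equivariant form of the elementary direction of this principle. We prove it directly, without resolving the quotient of the smooth model. For the relation between tame descent and fixed points in the setting of N\'eron models, see \cite{Edixhoven}.

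On each of our surfaces the cycles we construct have bounded order. We do not decide the weaker question of whether the torsion of $\CH^i(X_K)$ has finite exponent for every fixed $X$.
\end{rem}

\subsection{Notation}
\begin{itemize}
\item $k$ is always a number field and $K=k(\mu_\infty)$. The field $K$ contains the square roots of all rational numbers.
\item For a variety $X$ and an extension $L$ of its base field, $X_L$ is the base change.
\item The class of a point $P$ in a Chow group is written $[P]$. The origin of an abelian variety is $O$.
\item A curve given by an affine equation is understood to be the smooth projective model.
\item $\omega$ is a primitive cube root of unity.
\end{itemize}

\section{Background}

\subsection{$0$-cycles}
We use the basic properties of Chow groups from \cite[Chapter 1]{Fulton}. In particular, for two curves $C,D$ we have the bilinear product $\CH_0(C)\times\CH_0(D)\to\CH_0(C\times D)$. The next two lemmas will let us pass from a local invariant to a global direct summand.

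\begin{lem}\label{extend}
Let $X$ be a variety over a field $F$, and let $F_\infty$ be an increasing union of finite extensions $F_r/F$ of degree prime to $n$. Every homomorphism $\rho:\CH_0(X)\to\Z/n$ factors through the base change map $\CH_0(X)\to\CH_0(X_{F_\infty})$.
\end{lem}
\begin{proof}
Let $N_r:\CH_0(X_{F_r})\to\CH_0(X)$ be the push-forward. The maps $[F_r:F]^{-1}\rho\circ N_r$ are compatible with each other and with $\rho$ under base change, and $\CH_0(X_{F_\infty})=\varinjlim\CH_0(X_{F_r})$.
\end{proof}

\begin{lem}\label{summand}
Let $X$ be a variety over $k$, and let $z_1,z_2,\ldots\in\CH_0(X_K)$ be killed by $n$. Suppose that there are a homomorphism $\rho:\CH_0(X_K)\to\Z/n$ and elements $g_1,g_2,\ldots\in\Gal(K/k)$ such that $\rho(g_iz_j-z_j)$ is a unit for $i=j$ and is zero for $i\neq j$. Then the $z_j$ generate a direct summand of $\CH_0(X_K)$ isomorphic to $(\Z/n)^{(\infty)}$.
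\end{lem}
\begin{proof}
The $z_j$ define a map $(\Z/n)^{(\infty)}\to\CH_0(X_K)$. The homomorphisms $z\mapsto\rho(g_iz-z)$ show that its composition with the projection to $\CH_0(X_K)/n$ is injective. A free $\Z/n$-module is an injective $\Z/n$-module, so this composition has a left inverse.
\end{proof}

The elements $g_i$ will be supplied by the following standard fact.

\begin{lem}\label{quadratic}
Let $f\in\Z[x]$ be nonconstant and separable. There are positive integers $m_1,m_2,\ldots$ with $f(m_j)\neq 0$, and elements $g_1,g_2,\ldots\in\Gal(K/k)$, such that $g_i$ changes the sign of $\sqrt{f(m_i)}$ and fixes $\sqrt{f(m_j)}$ for all $j\neq i$.
\end{lem}
\begin{proof}
Infinitely many primes divide a value of $f$. Given $m_1,\ldots,m_{j-1}$, choose a prime $\ell$ and an integer $m>0$ with $\ell\mid f(m)$, such that $\ell$ is unramified in $k$ and divides neither the resultant of $f$ and $f'$ nor $f(m_1)\cdots f(m_{j-1})$. One of $f(m)$, $f(m+\ell)$ has $\ell$-adic valuation one, and this defines $m_j$. The $f(m_j)$ are then linearly independent in $k^\times/k^{\times2}$, and Kummer theory gives the $g_i$.
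\end{proof}

\subsection{Tame potentially good reduction}\label{tame}
Let $R$ be a complete discrete valuation ring with fraction field $F$ of characteristic zero, uniformizer $\pi$, and algebraically closed residue field $\kappa$. Let $n\geq2$ be invertible in $R$ and let $\zeta\in R$ be a primitive $n$-th root of unity. We put
\[L=F(t),\quad t^n=\pi,\quad R'=R[t],\quad G=\Gal(L/F)=\langle\sigma\rangle,\quad \sigma(t)=\zeta t.\]
Every $R$-module with an $R$-linear action of $G$ is the direct sum of its eigenspaces. An element on which $\sigma$ acts by $\zeta^w$ is said to have \emph{weight} $w\in\Z/n$.

\begin{defn}
Let $X$ be a smooth projective geometrically connected variety over $F$. A \emph{$G$-model} of $X$ is a smooth projective $R'$-scheme $\cY$ with generic fiber $X_L$, such that the Galois action of $G$ on $X_L$ extends to $\cY$.
\end{defn}

The group $G$ acts by $\kappa$-automorphisms on the special fiber $Y$ of a $G$-model. We write $Y^G$ for the set of fixed closed points. A point of $X(F)$ extends to an equivariant section of $\cY$, so reduction gives a map
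\[\spe:X(F)\to Y^G.\]
A product of $G$-models is a $G$-model of the product. The relative Jacobian of a $G$-model of a curve is a $G$-model of its Jacobian, and $\spe$ is compatible with taking classes of divisors supported on rational points.

\begin{exmp}\label{cyclic}
Let $F$ be the completion of the maximal unramified extension of $\Q_2$, let $\pi=2$, and let $n\geq 3$ be odd. The curves \eqref{curves} have the form $2x^n=h(y)$. In both cases the divisor of $h$ on $\PP^1_R$ is a combination of disjoint sections, with multiplicities prime to $n$. These sections are $y=0,-1,\omega,\omega^2$ for $C_n$, and $y=0,-1,\infty$ for $D_n$.

Over $L$ the substitution $u=tx$ gives the equation $u^n=h(y)$. Let $\cY$ be the normalization of $\PP^1_{R'}$ in this cover. It is \'etale over $\PP^1_{R'}$ away from the sections above. Near each of them it is obtained by extracting an $n$-th root of a local equation of the section. Hence $\cY$ is a $G$-model. Its special fiber is the curve $u^n=h(y)$ over $\kappa$, on which $y$ has weight $0$ and $u$ has weight $1$. Above each branch point there is a single point, and it is fixed by $G$. At the points above $y=0$ and $y=1$ the function $u$ is a local parameter.

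Denote the two special fibers by $\overline C_n$ and $\overline D_n$. By the Riemann--Hurwitz formula $\overline C_n$ has genus $n-1$. Both curves are Artin--Schreier covers of the $u$-line,
\[\overline C_n:\ y^2+y=\frac{u^n}{1+u^n},\qquad\qquad\overline D_n:\ y^2+y=u^n,\]
with $n$ branch points and one branch point respectively. By the Deuring--Shafarevich formula (\cite{Subrao}), a separable double cover of $\PP^1$ in characteristic $2$ with $r$ branch points has $2$-rank $r-1$. Therefore \emph{the Jacobian of $\overline C_n$ is ordinary, and the Jacobian of $\overline D_n$ has $2$-rank zero}. In particular, every homomorphism between these Jacobians is zero.
\end{exmp}

\begin{exmp}\label{twists}
Let $F$ be the completion of the maximal unramified extension of $\Q_3(\sqrt3)$, let $\pi=\sqrt3$ and let $n=2$. Consider the curves \eqref{elliptic}. The substitutions $(u,v)=(x,ty)$ on $E_1$ and $(u,v)=(x/\pi,y/t^3)$ on $E_2$ give the equations
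\[v^2=(u+2)(u^2-2),\qquad\qquad v^2=u^3-u.\]
Both cubics are separable modulo $3$, so these equations define $G$-models. The element $\sigma$ acts as $-1$ on the special fibers $\overline E_1$ and $\overline E_2$. In characteristic $3$ the Hasse invariant is the coefficient of $u^2$ in the cubic. Hence $\overline E_1$ is ordinary, $\overline E_2$ is supersingular, and $\Hom(\overline E_1,\overline E_2)=0$.
\end{exmp}

\section{Local Results}

We keep the notation of Subsection \ref{tame}. In this section $X$ is a surface over $F$ with a $G$-model $\cY$, whose special fiber is $Y$.

\subsection{An invariant attached to the fixed points}
For $y\in Y^G$, let $a,b$ be the two weights of the cotangent space of $Y$ at $y$, and put
\[e(y)=ab\in\Z/n.\]
For a $G$-linearized line bundle $\cL$ on $Y$, let $w_\cL(y)\in\Z/n$ be the weight of the fiber of $\cL$ at $y$. This is additive in $\cL$ and compatible with equivariant pull-back. If a $G$-linearized line bundle on a connected smooth projective variety is trivial as a line bundle, then its weight is the same at all fixed points, namely the weight of its space of global sections.

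\begin{defn}
A function $\lambda:Y^G\to\Z/n$ with finite support is \emph{admissible} if
\[\sum_{y\in Y^G}\lambda(y)\,w_\cL(y)=0\]
for every $G$-linearized line bundle $\cL$ on $Y$.
\end{defn}

\begin{theo}\label{local}
For every admissible function $\lambda$ there is a homomorphism $\rho_\lambda:\CH_0(X)\to\Z/n$ such that
\[\rho_\lambda([P])=e(\spe P)\,\lambda(\spe P)\qquad\text{for all }P\in X(F).\]
\end{theo}

\begin{proof}
The representation ring of $G$ over $\kappa$ is $\Lambda=\Z[\chi]/(\chi^n-1)$, where $\chi$ is the character of weight $1$. Put $s=1-\chi$ and $I=s\Lambda$. The groups $I/I^2$ and $I^2/I^3$ are cyclic of order $n$, with generators $s$ and $s^2$, and
\begin{equation}\label{modI}
\chi^w\equiv 1-ws\pmod{I^2}.
\end{equation}
Let $y\in Y^G$ and $B=\cO_{\cY,y}$. This is a regular local ring of dimension three, and $G$ acts trivially on its residue field $\kappa$. For a coherent $G$-sheaf $\cT$ on $\cY$ we set
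\[\theta_y(\cT)=\sum_{i=0}^3(-1)^i\,[\Tor_i^B(\cT_y,\kappa)]\in\Lambda.\]
This is additive on short exact sequences. By Nakayama's lemma, $\cT_y$ has a finite equivariant resolution by free $B$-modules with bases of eigenvectors. Then $\theta_y(\cT)$ is the alternating sum of the characters of these basis vectors.

We call $\cT$ \emph{small} if its support has dimension at most one.

\medskip
\textbf{Claim 1:} If $\cT$ is small, then $\theta_y(\cT)\in I^2$.

Take a resolution as above. It is exact outside a closed subset of codimension at least two, so the alternating sum of the ranks is zero. Outside this subset the determinant of the resolution has a canonical generator, which is therefore $G$-invariant. As $B$ is normal, it extends to an invariant generator over $B$. Hence the alternating sum of the weights of the basis vectors is zero in $\Z/n$, and the claim follows from \eqref{modI}.

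\medskip
For small $\cT$ we can now define $c_y(\cT)\in\Z/n$ by the congruence $\theta_y(\cT)\equiv c_y(\cT)s^2\pmod{I^3}$. We put
\[c(\cT)=\sum_{y\in Y^G}\lambda(y)\,c_y(\cT).\]

\textbf{Claim 2:} If $\cT$ is small and supported on $Y$, then $c(\cT)=0$.

The subsheaves $t^j\cT$ are $G$-stable, so we may assume that $\cT$ is an $\cO_Y$-module. Since $Y$ is smooth and projective, $\cT$ has a finite resolution $\mathcal E_\bullet$ by $G$-equivariant vector bundles on $Y$. The stalk of $\mathcal E_i$ at $y$ is a free $B/tB$-module with a basis of eigenvectors, and $t$ has weight $1$. Thus $\theta_y(\mathcal E_i)=s\,[\mathcal E_i(y)]$, where $\mathcal E_i(y)$ is the fiber. The alternating sum of the ranks of the $\mathcal E_i$ is zero, because $Y$ is a surface and $\cT$ is small. Let $\cL=\bigotimes_i(\det\mathcal E_i)^{(-1)^i}$. Then \eqref{modI} gives
\[\theta_y(\cT)=s\sum_i(-1)^i[\mathcal E_i(y)]\equiv-w_\cL(y)\,s^2\pmod{I^3}.\]
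The line bundle $\cL$ does not depend on $y$, so $c(\cT)=0$ by admissibility.

\medskip
For a closed point $P$ of $X$, let $\overline P$ be the schematic closure of $P_L$ in $\cY$. We define $\rho_\lambda(P)=c(\cO_{\overline P})$ and extend linearly to $0$-cycles. If $\cT$ is small, its generic fiber $\cT_L$ descends to a sheaf of finite length on $X$. Let $z(\cT)$ be the $0$-cycle of that sheaf.

\medskip
\textbf{Claim 3:} If $\cT$ is small, then $c(\cT)=\rho_\lambda(z(\cT))$.

Let $j:X_L\to\cY$ be the inclusion. A composition series of the descended sheaf gives a $G$-stable filtration of $\cT_L$. Take its inverse image under $\cT\to j_*\cT_L$. The kernel of this map is supported on $Y$ and contributes nothing, by Claim 2. We are thus reduced to the case where $\cT$ is a coherent $G$-subsheaf of $j_*\cO_{P_L}$ with generic fiber $\cO_{P_L}$. Then $\cT$ contains $\pi^N\cO_{\overline P}$ for large $N$, with quotient supported on $Y$. Since $\pi$ is $G$-invariant, $\pi^N\cO_{\overline P}$ is isomorphic to $\cO_{\overline P}$ as a $G$-sheaf. Claim 2 gives $c(\cT)=c(\cO_{\overline P})$.

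\medskip
\textbf{Claim 4:} The map $\rho_\lambda$ factors through rational equivalence.

Let $Z\subset X$ be an integral curve and let $f\in F(Z)^\times$. Let $\mathcal Z$ be the schematic closure of $Z_L$ in $\cY$, and let $\mathcal J=\cO_{\mathcal Z}\cap f^{-1}\cO_{\mathcal Z}$ be the ideal of denominators of $f$. The function $f$ is $G$-invariant, so $\mathcal J$ and $f\mathcal J$ are isomorphic coherent $G$-subsheaves of $\cO_{\mathcal Z}$. The quotients
\[\cT=\cO_{\mathcal Z}/f\mathcal J,\qquad \cT'=\cO_{\mathcal Z}/\mathcal J\]
are small, since they vanish at the generic points of $\mathcal Z$. By additivity $\theta_y(\cT)=\theta_y(\cT')$ for all $y$, and hence $c(\cT)=c(\cT')$.

We have $z(\cT)-z(\cT')=\dv(f)$. Indeed, let $\cO$ be the local ring of $Z$ at a closed point, let $J\subset\cO$ be the ideal of denominators of $f$, and write $f=\alpha/\beta$ with $\alpha,\beta\in\cO$. Computing the colength of $\alpha J=\beta(fJ)$ in two ways gives
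\[\operatorname{length}(\cO/fJ)-\operatorname{length}(\cO/J)=\operatorname{length}(\cO/\alpha)-\operatorname{length}(\cO/\beta).\]
Claim 3 now yields $\rho_\lambda(\dv f)=0$.

\medskip
Finally let $P\in X(F)$ and $y=\spe P$. The section $\overline P$ meets $Y$ only at $y$. Its ideal in $B$ is generated by a regular sequence of two eigenvectors, whose images form a basis of the cotangent space of $Y$ at $y$. If $a,b$ are their weights, the Koszul complex gives
\[\theta_y(\cO_{\overline P})=(1-\chi^a)(1-\chi^b)\equiv ab\,s^2\pmod{I^3}.\]
Thus $\rho_\lambda([P])=e(y)\lambda(y)$.
\end{proof}

\subsection{Admissible functions on a product of curves}
We write $\delta_a$ for the characteristic function of a point $a$.

\begin{prop}\label{product}
Suppose that $Y=Y_1\times Y_2$ is a product of two curves with the diagonal action of $G$, and that there is no nonzero homomorphism between their Jacobians. Let $a,a'\in Y_1^G$ and $b,b'\in Y_2^G$. Then the function
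\[\lambda(y_1,y_2)=(\delta_a-\delta_{a'})(y_1)\cdot(\delta_b-\delta_{b'})(y_2)\]
is admissible.
\end{prop}
\begin{proof}
The hypothesis implies that $\Pic(Y)=\Pic(Y_1)\oplus\Pic(Y_2)$. Let $\cL$ be a $G$-linearized line bundle, and let $\cL_1,\cL_2$ be its restrictions to $Y_1\times\{b\}$ and $\{a\}\times Y_2$. Then $\cL\otimes(\cL_1\boxtimes\cL_2)^{-1}$ is trivial as a line bundle, so its weight is constant. Hence $w_\cL(y_1,y_2)$ is the sum of a function of $y_1$ and a function of $y_2$, and $\lambda$ is orthogonal to every such sum.
\end{proof}

\subsection{Admissible functions on an ordinary abelian surface}

\begin{prop}\label{abelian}
Suppose that $\kappa$ has characteristic $2$ and $n=3$. Suppose that $Y$ is an ordinary abelian surface on which $\sigma$ acts as a group automorphism with $1+\sigma+\sigma^2=0$. Let $\Phi\subset Y^G$ be a subgroup isomorphic to $\F_3^2$.
\begin{enumerate}
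\item The function $e$ is a nonzero constant on $Y^G$.
\item There is a nonzero quadratic form $\lambda:\Phi\to\F_3$ whose extension by zero to $Y^G$ is admissible.
\end{enumerate}
\end{prop}
\begin{proof}
The relation $1+\sigma+\sigma^2=0$ also holds on the cotangent space at $O$, so both weights there are nonzero. Translation by a fixed point commutes with $\sigma$. This proves (1).

\medskip
\textbf{Claim 1:} The group $\NS(Y)^G$ is free of rank at most two.

The map $\cL\mapsto\phi_\cL$ embeds $\NS(Y)$ in the group of symmetric homomorphisms $Y\to Y^\vee$. An invariant class satisfies $\sigma^\vee\phi_\cL\sigma=\phi_\cL$. The natural map
\[\Hom(Y,Y^\vee)\otimes\Z_2\to\Hom(Y[2^\infty],Y^\vee[2^\infty])\]
to homomorphisms of $2$-divisible groups is injective (cf.~\cite[1.2.5]{CCO}). Since $Y$ is ordinary, each of these $2$-divisible groups is the product of an \'etale and a multiplicative part, both of height two, and homomorphisms respect this decomposition. For a symmetric homomorphism the multiplicative component is, up to sign, the Cartier dual of the \'etale component.

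Let $M$ and $M'$ be the Tate modules of the two \'etale parts. We conclude that $\NS(Y)^G\otimes\Z_2$ embeds in the module of maps $\phi:M\to M'$ with $\sigma^\vee\phi\sigma=\phi$. The module $M$ is free of rank one over $\Z_2[\sigma]/(1+\sigma+\sigma^2)$, so such a map is determined by the image of a generator. As $M'$ has rank two over $\Z_2$, the claim follows.

\medskip
\textbf{Claim 2:} For a $G$-linearized line bundle $\cL$, the restriction of $w_\cL$ to $\Phi$ is the sum of an affine function and a quadratic form $q_\cL$. The form $q_\cL$ is additive in $\cL$ and depends only on the class of $\cL$ in $\NS(Y)^G$.

For $J\subset\{1,\ldots,r\}$ let $m_J:Y^r\to Y$ be the sum of the coordinates in $J$, with $m_\emptyset=0$. These maps are equivariant, so the line bundle
\[\Theta_r(\cL)=\bigotimes_J m_J^*\cL^{(-1)^{|J|}}\]
is $G$-linearized. Its weight at the origin is zero. By the theorem of the cube (\cite[Section 6]{Mumford}), $\Theta_3(\cL)$ is trivial as a line bundle, and hence its weight vanishes at every fixed point. This says that the symmetric function
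\[b_\cL(y,y')=w_\cL(y+y')-w_\cL(y)-w_\cL(y')+w_\cL(O)\]
is bilinear on $\Phi$. Put $q_\cL(y)=\frac12b_\cL(y,y)$. Then $w_\cL-q_\cL$ is affine. If $\cL$ is algebraically equivalent to zero, then $\Theta_2(\cL)$ is trivial as a line bundle (\cite[Section 8]{Mumford}), so $b_\cL=0$. This proves the claim.

\medskip
Quadratic forms on $\Phi$ make up an $\F_3$-vector space of dimension three. By the two claims, the forms $q_\cL$ span a subspace of dimension at most two. Hence there is a nonzero quadratic form $\lambda$ with $\sum_{y\in\Phi}\lambda(y)q_\cL(y)=0$ for all $\cL$. The sum over $\F_3^2$ of a polynomial of degree at most three is zero, so $\lambda$ is also orthogonal to all affine functions. Therefore $\lambda$ is admissible.
\end{proof}

\section{Surfaces over the maximal cyclotomic extension}

\subsection{From $F$ to $K$}\label{transfer}
We will apply the local results in two situations.
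\begin{enumerate}
\item The field $F$ and the odd integer $n$ are as in Example \ref{cyclic}, the surface $X$ is defined over $\Q$, and $k$ has a place $v$ above $2$ whose ramification index is prime to $n$. The degree of $k_vF$ over $F$ is this ramification index. Hence the fields $F_r=k_vF(\mu_{2^r})$ have degree prime to $n$ over $F$.
\item The field $F$ is as in Example \ref{twists}, $n=2$, and the surface $X$ is defined over $k=\Q(\sqrt3)$. Since $F$ contains $\sqrt{-1}$, it contains $\mu_3$. Hence the fields $F_r=F(\mu_{3^r})$ have odd degree over $F$.
\end{enumerate}
In both cases $F$ contains all roots of unity of order prime to the residue characteristic. We may therefore fix an embedding of $K$ in $F_\infty=\bigcup_rF_r$ extending that of $k$. We say that a point of $X(K)$ is \emph{$F$-rational} if its image in $X(F_\infty)$ lies in $X(F)$.

Let $\lambda$ be an admissible function for a $G$-model of $X_F$. Theorem \ref{local} and Lemma \ref{extend} give a homomorphism $\rho:\CH_0(X_K)\to\Z/n$ such that
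\begin{equation}\label{formula}
\rho([P])=e(\spe P)\,\lambda(\spe P)\qquad\text{for every $F$-rational }P\in X(K).
\end{equation}

\subsection{Products of curves}
We begin with Theorem \ref{introB}, whose proof is the most direct.

\begin{theo}\label{mainB}
Let $n\geq3$ be odd and let $X=C_n\times D_n$. Suppose that $k$ has a place above $2$ whose ramification index is prime to $n$. Then $\CH_0(X_K)$ has a direct summand isomorphic to $(\Z/n)^{(\infty)}$.
\end{theo}
\begin{proof}
Let $U=(0,0)$ and $U'=(0,-1)$, which are points of $C_n(\Q)$. The divisor of $y/(y+1)$ is $nU-nU'$. Apply Lemma \ref{quadratic} to $f=1+8x^n$, and consider the points
\[P_j,\,P_j'=\left(m_j,\ \frac{-1\pm\sqrt{1+8m_j^n}}{2}\right)\in D_n(K).\]
The cycles
\[z_j=([U]-[U'])\times([P_j]-[P_j'])\in\CH_0(X_K)\]
are killed by $n$. They satisfy $g_iz_i=-z_i$, and $g_iz_j=z_j$ for $j\neq i$.

We use the product of the $G$-models of Example \ref{cyclic}. Let $a,a'\in\overline C_n$ and $b,b'\in\overline D_n$ be the points above $y=0,1$. Let $\lambda$ be the admissible function of Proposition \ref{product}, and let $\rho$ be as in \eqref{formula}. At the four points in the support of $\lambda$ both weights are $1$, so $e=1$ there.

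We have $\spe U=a$ and $\spe U'=a'$. By Hensel's lemma, the two roots of $y^2+y=2m_j^n$ lie in $\Z_2$ and reduce to $0$ and $1$. Hence $P_j$ and $P_j'$ are $F$-rational, and they specialize to $b$ and $b'$ in some order. Formula \eqref{formula} gives $\rho(z_j)=\pm4$. Thus $\rho(g_iz_i-z_i)=\mp8$ is a unit in $\Z/n$, and Lemma \ref{summand} applies.
\end{proof}

\subsection{An abelian surface and a K3 surface}
The equation of $C_3$ can be written as
\begin{equation}\label{C3}
y^2+y=\frac{2x^3}{1-2x^3}.
\end{equation}
Setting $w=(2y+1)(1-2x^3)$ gives $w^2=(1+6x^3)(1-2x^3)$. So Theorem \ref{introA} is the case $k=\Q$ of the following statement.

\begin{theo}\label{mainA}
Let $A$ be the Jacobian of $C_3$, and let $X$ be either $A$ or its Kummer surface $\Km(A)$. Suppose that $k$ has a place above $2$ whose ramification index is prime to $3$. Then $\CH_0(X_K)$ has a direct summand isomorphic to $(\Z/3)^{(\infty)}$.
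\end{theo}
\begin{proof}
Replacing $k$ by $k(\omega)$ changes neither $K$ nor the hypothesis, so we assume $\omega\in k$. We use the $G$-model of $A_F$ obtained from Example \ref{cyclic}. Its special fiber $Y$ is the Jacobian of $\overline C_3$, which is ordinary. Since $\overline C_3/G\simeq\PP^1$, we have $1+\sigma+\sigma^2=0$ on $Y$.

Let $U_1,U_1',U_2,U_2'$ be the points of $C_3$ above $y=0,-1,\omega,\omega^2$ respectively. They are defined over $\Q(\omega)$, and hence are $F$-rational. For $r=1,2$, let $T_r\in A(k)$ be the class of $U_r-U_r'$. The map $y:C_3\to\PP^1$ is totally ramified at these points, so $3T_r=O$. Put $\tau_r=\spe T_r\in Y^G$.

\medskip
\textbf{Claim 1:} The points $\tau_1,\tau_2$ generate a subgroup $\Phi\simeq\F_3^2$.

Denote the specializations of the four points by a bar. Suppose that $c_1(\overline U_1-\overline U_1')+c_2(\overline U_2-\overline U_2')$ is the divisor of a function on $\overline C_3$. This divisor is $G$-invariant, so the function is an eigenvector, that is, of the form $u^ch(y)$. Its orders at $\overline U_1$ and $\overline U_1'$ are then both congruent to $c$ modulo $3$, and its orders at $\overline U_2$ and $\overline U_2'$ are both congruent to $-c$. Hence $c_r\equiv-c_r\pmod 3$, so $3$ divides $c_1$ and $c_2$.

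\medskip
Let $\lambda$ be the quadratic form on $\Phi$ given by Proposition \ref{abelian}, let $e\neq0$ be the constant of that proposition, and let $\rho$ be as in \eqref{formula}. The polar form $b(y,y')=\lambda(y+y')-\lambda(y)-\lambda(y')$ is nonzero. We fix $r,s\in\{1,2\}$ with $b(\tau_r,\tau_s)\neq0$.

\medskip
\textbf{Claim 2:} There are $F$-rational points $Q_1,Q_2,\ldots\in A(K)$ and elements $g_i\in\Gal(K/k)$ such that $\spe Q_j=\pm\tau_s$, $g_iQ_i=-Q_i$, and $g_iQ_j=Q_j$ for $j\neq i$.

Let $m$ be a positive integer. In \eqref{C3} put $x=m$ if $s=1$, and $x=1/(2m)$ if $s=2$. The equation becomes
\[y^2+y=\frac{2m^3}{1-2m^3}\qquad\text{or}\qquad y^2+y=\frac{1}{4m^3-1}\]
respectively. Its splitting field is $\Q(\sqrt{f(m)})$, where
\[f(m)=(1+6m^3)(1-2m^3)\qquad\text{or}\qquad f(m)=(4m^3+3)(4m^3-1).\]
By Hensel's lemma its two roots lie in $R$. They reduce to $0$ and $1$ in the first case, and to $\omega$ and $\omega^2$ in the second. Hence the two corresponding points of $C_3(K)$ are $F$-rational, and they specialize to $\overline U_s$ and $\overline U_s'$ in some order. Both polynomials $f$ are separable. We take $m_j$ and $g_j$ from Lemma \ref{quadratic}, and let $Q_j$ be the class of the difference of the two points with $m=m_j$.

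\medskip
For $Q\in A(K)$ we define
\[z(Q)=[T_r+Q]-[Q]-[T_r]+[O]\in\CH_0(A_K).\]

\textbf{Claim 3:} We have $3z(Q)=0$.

Embed $C_3$ in $A$ with base point $U_r'$. The class $[T_r]-[O]$ is the push-forward of $[U_r]-[U_r']$, so it is killed by $3$. The same holds for its translate $[T_r+Q]-[Q]$.

\medskip
If $Q$ is $F$-rational and $\spe Q\in\Phi$, then \eqref{formula} gives
\begin{equation}\label{value}
\rho(z(Q))=\rho((-1)_*z(Q))=e\,b(\tau_r,\spe Q).
\end{equation}
Here the first equality holds because $\lambda$ is an even function. Put $z_j=z(Q_j)$. Then $g_iz_j=z_j$ for $j\neq i$, while $g_iz_i=z(-Q_i)$. Therefore
\[\rho(g_iz_i-z_i)=\mp2e\,b(\tau_r,\tau_s)\neq0.\]
Lemma \ref{summand} proves the theorem for $A$.

For the Kummer surface, let $\widetilde A$ be the blow-up of $A$ along $A[2]$, and let $q:\widetilde A\to\Km(A)$ be the quotient by $-1$. This morphism is finite and flat of degree two. We identify $\CH_0(\widetilde A_K)$ with $\CH_0(A_K)$. Then $q^*q_*=1+(-1)_*$ (\cite[Example 1.7.6]{Fulton}). The cycles $q_*z_j$ are killed by $3$, and \eqref{value} shows that
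\[(\rho\circ q^*)(g_iq_*z_j-q_*z_j)=2\rho(g_iz_j-z_j).\]
We conclude by Lemma \ref{summand}, applied to $\rho\circ q^*$.
\end{proof}

\begin{rem}
For $X=\Km(A)$ we have $H^4_{\text{\'et}}(X_K,\mu_3^{\otimes2})\simeq\Z/3$, because $K$ has cohomological dimension one and a K3 surface has no cohomology in degree three. Theorem \ref{mainA} therefore shows that the cycle class map on $\CH_0(X_K)/3$ has infinite kernel. By the Bloch--Ogus spectral sequence (\cite{BO}), this kernel is a quotient of the unramified cohomology group $H^3_{\mathrm{nr}}(X_K,\mu_3^{\otimes2})$, which is thus infinite as well.
\end{rem}

\subsection{A product of elliptic curves}
When $n=2$, a change of sign has no effect on our cycles. We use instead points that the Galois group moves by a point of order two.

\begin{theo}\label{mainC}
Let $X=E_1\times E_2$ be the product of the curves \eqref{elliptic} over $k=\Q(\sqrt3)$, so that $K=\Q^{\ab}$. Then $\CH_0(X_K)$ has a direct summand isomorphic to $(\Z/2)^{(\infty)}$.
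\end{theo}
\begin{proof}
Consider the points $U=(-2,0)\in E_1(k)$ and $T=(0,0)\in E_2(k)$, both of order two. For $P\in E_2(K)$ put
\[z(P)=([U]-[O])\times([P]-[O])\in\CH_0(X_K).\]
This class is additive in $P$ and is killed by $2$.

We use the product of the $G$-models of Example \ref{twists}. In the coordinates $(u,v)$, take
\[a=(-2,0),\ a'=(\sqrt2,0)\in\overline E_1,\qquad b=(0,0),\ b'=(1,0)\in\overline E_2.\]
Let $\lambda$ be the admissible function of Proposition \ref{product}, and let $\rho$ be as in \eqref{formula}. Since $\sigma=-1$, we have $e=1$ at all fixed points. We also have $\spe U=a$ and $\spe T=b$. Of the four points occurring in $z(T)$, only $(U,T)$ specializes into the support of $\lambda$. Hence $\rho(z(T))=1$.

Apply Lemma \ref{quadratic} to $f=x^2+12$, and put
\[x_j=\frac{m_j+\sqrt{m_j^2+12}}{2},\qquad P_j=(x_j,\ x_j\sqrt{m_j}).\]
Since $x_j-3/x_j=m_j$, the point $P_j$ lies in $E_2(K)$. For $j\neq i$ the element $g_i$ fixes $x_j$, so $g_iP_j=\pm P_j$. It sends $x_i$ to $-3/x_i$, which is the $x$-coordinate of $P_i+T$, so $g_iP_i=\pm(P_i+T)$. It follows that
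\[g_iz(P_i)-z(P_i)=z(T),\qquad g_iz(P_j)=z(P_j)\quad\text{for }j\neq i.\]
Lemma \ref{summand} completes the proof.
\end{proof}

\end{document}
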